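# Pure pairs with a linear side: the congestion conjecture, and subdivisions of nearly optimal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott, Seymour and Spirkl proved that excluding a subdivision with branches of length at least $4/c+5$, and the complement of another, forces a pure pair of sizes $\Omega(n)$ and $\Omega(n^{1-c})$. They conjectured the same conclusion for all graphs of sufficiently small congestion. We prove this conjecture. We also show that for subdivisions of simple graphs, branches of length greater than $1/c+10$ suffice, which is best possible up to the additive constant.

## 1. Introduction

Throughout, $0<c<1$. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. Two disjoint vertex sets form a *pure pair* if there are either all edges or no edges between them. In the second case they are *anticomplete*.

Say that a class $\mathcal H$ of graphs *has exponent $c$* if for all $H_1,H_2\in\mathcal H$ there is $\varepsilon>0$ such that every $H_1$-free, $\overline{H_2}$-free graph with $n>1$ vertices has a pure pair $A,B$ with
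$$|A|\ge \varepsilon n\qquad\text{and}\qquad |B|\ge \varepsilon n^{1-c}.$$

A graph has *branch-length* at least $\ell$ if all its cycles have length at least $\ell$ and any two vertices of degree at least three are at distance at least $\ell$. Its *congestion* is the maximum of $1-(|J|-1)/|E(J)|$ over its subgraphs $J$ with an edge, or zero if there are none.

### Previous results

Both sides of the pair can be made linear if we exclude a forest and its complement [1], or all subdivisions of a graph and their complements [2]. Tomon [8] recently obtained almost linear pairs in bipartite members of degree-bounded classes, but excluding a single graph with a cycle does not give a degree-bounded class. For that problem, the best results I know are due to Scott, Seymour and Spirkl.

* If $1/c$ is an integer, the graphs of branch-length at least $4/c+5$ have exponent $c$ [6, 1.9].
* If $H$ has congestion at most $c/(9+15c)$, then every $H$-free, $\overline H$-free graph has a pure pair with both sides of size $\Omega(n^{1-c})$ [7, 1.4]. Neither side is shown to be linear.
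* The last conclusion is false if $H$ and $\overline H$ both have congestion greater than $c$ [7, 1.5].

They conjectured that for every $c$ there is $\sigma>0$ such that the graphs of congestion at most $\sigma$ have exponent $c$ [6, 8.4]. The question is left open again in [7, 1.6].

### New results

An *$\ell$-linking* of disjoint graphs $J_1,\dots,J_m$ is obtained from their union as follows. For each pair $g<h$, add at most one path, of length at least $\ell$ and with new internal vertices, from a vertex of $J_g$ to a vertex of $J_h$. Let $\mathcal H_\ell$ be the smallest class that contains $K_1$ and is closed under $\ell$-linkings and induced subgraphs.

**Theorem 1.1.** *Let $\ell\ge2$ be an integer. If $\ell>1/c+10$, then $\mathcal H_\ell$ has exponent $c$. If $\ell<1/c$, it does not.*

**Corollary 1.2.** *Let $\ell=\lfloor 1/c\rfloor+11$. The following graphs belong to $\mathcal H_\ell$, so together they form a class with exponent $c$:*

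*(a) graphs obtained from a simple graph by replacing each edge with a path of length at least $\ell$;*

*(b) graphs built by repeatedly adding either a vertex of degree at most one, or a path of length at least $3\ell$ between two (possibly equal) old vertices; these include all graphs of branch-length at least $3\ell$;*

*(c) graphs of congestion at most $1/(5\ell)$, and in particular those of congestion at most $c/(5+55c)$.*

Part (c) proves the conjecture. For $c<1/10$ it also covers more graphs than [7, 1.4]. Part (a) replaces $4/c+5$ by $1/c+11$ for subdivisions of simple graphs, and the negative half of Theorem 1.1 is witnessed by such graphs. Part (b) reduces the leading constant of [6, 1.9] from 4 to 3 in general. It also covers an arbitrary forest with long handles attached, as asked after [6, 8.1].

I do not claim that the factors 3 and 5 are optimal. The additive constants are not optimized, so the older numerical thresholds can be better when $1/c$ is small. The proof gives no explicit $\varepsilon$.

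### Method

We find an exponent $d$ such that degrees behave like $n^d$ after small exceptional sets are removed. This lets us attach induced trees to almost linearly many vertices at once, with some tree vertices placed in prescribed linear sets (Section 5). A path whose far end is still undecided is recorded as a list of probability distributions, which can then be avoided like ordinary vertices (Sections 6 and 7).

The reduction to sparse graphs and the use of minimal covering sets follow [6]. The ideas of preparing connecting paths in advance and of counting branches come from [7]. The sampling in Lemma 5.1 is a form of dependent random choice [3], and "dim" below is a coarse pseudofinite dimension [4].

## 2. Reductions

**Proof of Corollary 1.2.** The graphs in (a) are linkings of copies of $K_1$.

The class $\mathcal H_\ell$ is closed under disjoint unions. It is closed under adding a leaf: link to a new $K_1$ and delete the surplus. It is closed under adding a path of length at least $3\ell$: link the old graph and two copies of $K_1$ in a triangle.

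A nonempty graph of minimum degree at least two has either a cycle with at most one vertex of degree greater than two, or a path whose ends have degree greater than two and whose internal vertices have degree two. Induction now gives the assertion about branch-length in (b).

For (c), let $H\notin\mathcal H_\ell$ have all its proper induced subgraphs in $\mathcal H_\ell$. We show that its congestion exceeds $1/(5\ell)$. The graph $H$ is connected and has minimum degree at least two. If it is a cycle, its length is less than $3\ell$ and we are done. Otherwise it is a subdivision of a multigraph with $\nu$ vertices, all of degree at least three, and $e\ge3\nu/2$ edges. Call the subdivided edges *branches*. Each has length less than $3\ell$. Put
$$\rho=|E(H)|-|H|+1=e-\nu+1>\nu/2 .$$

Start with the partition of these $\nu$ vertices into singletons. Repeatedly merge two classes if they are joined by one branch of length less than $\ell$, or by two branches of length less than $2\ell$.

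Suppose at least two classes remain at the end. Take each class together with its internal branches. Also take, as a copy of $K_1$, a middle vertex of each branch of length at least $2\ell$ between different classes. Then $H$ is an $\ell$-linking of these proper induced subgraphs, a contradiction.

So there are $\alpha$ merges of the first kind and $\beta$ of the second, with $\alpha+\beta=\nu-1$. They leave $e-\alpha-2\beta=\rho-\beta$ branches unused. Hence
$$|E(H)|\le \ell\alpha+4\ell\beta+3\ell(\rho-\beta)=\ell(\nu-1)+3\ell\rho<5\ell\rho ,$$
and the congestion is at least $\rho/|E(H)|>1/(5\ell)$. ∎

The rest of the paper proves the following statement.

**Theorem 2.1.** *Let $k>1/c$ be an integer and $H\in\mathcal H_{k+10}$. There is $\varepsilon>0$ such that every $H$-free graph with $n\ge1/\varepsilon$ vertices and maximum degree less than $\varepsilon n$ has an anticomplete pair with $|A|\ge\varepsilon n$ and $|B|\ge n^{1-c}$.*

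**Proof of Theorem 1.1 from Theorem 2.1.** Let $\ell>1/c+10$ and $H_1,H_2\in\mathcal H_\ell$. Let $\eta$ satisfy Theorem 2.1 for both graphs. By Rödl's theorem [5] (in the form [6, 2.2]), there is $\delta>0$ such that every $H_1$-free graph $G$ on $n$ vertices has a set $X$ with $|X|\ge\delta n$ for which $G[X]$ or its complement has maximum degree less than $\eta|X|$. Take $\varepsilon=\eta\delta$. If $n<1/\varepsilon$, two singletons form the required pair. Otherwise apply Theorem 2.1 to $G[X]$ or its complement.

Now let $2\le\ell<1/c$. Obtain $H$ from $K_t$ by replacing each edge with a path of length $\ell$. The congestion of $H$ is at least $(1-2/t)/\ell$. The congestion of $\overline H$, which contains $K_t$, is at least $1-2/t$. Both exceed $c$ for large $t$, so [7, 1.5], quoted above, applies. ∎

## 3. A limit setting

Suppose Theorem 2.1 fails for $c,k,H$. For each $i\ge1$, let $G_i$ be a counterexample for $\varepsilon=1/i$, with $n_i\ge i$ vertices. Fix a non-principal ultrafilter on $\mathbb N$. The terms "almost all" and "lim" refer to it.

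### The degree exponent

A sequence of sets $W_i\subseteq V(G_i)$ is *positive* if $\lim|W_i|/n_i>0$. It is *$(\eta,a)$-bounded* if there are numbers $\delta_i$ with $\lim\delta_i=0$ such that, for almost all $i$, the set $W_i$ has a partition into at most $n_i^\eta$ parts with the following property. For each part $A$ there is a set $U_A$ with $|U_A|\le\delta_in_i$ such that every vertex of $A$ has at most $n_i^a$ neighbours in $W_i\setminus U_A$.

For $0<\eta<c$, let $d(\eta)$ be the infimum of those $a$ for which some positive sequence is $(\eta,a)$-bounded. Clearly $d(\eta)\le1$. Also $d(\eta)\ge c$: some part contains a set of $\lceil n_i^{1-c}\rceil$ vertices, and all but $o(n_i)$ vertices of $W_i$ have a neighbour in that set. Since $d(\eta)$ is non-increasing in $\eta$, we may define
$$d=\lim_{\eta\downarrow0}d(\eta)\in[c,1].$$

**Lemma 3.1.** *Let $(W_i)$ be positive, $0<\eta<c$, $a<d(\eta)$ and $\zeta>0$. There are $\delta>0$ and sets $Y_i\subseteq W_i$ such that the following hold for almost all $i$. First, $|Y_i|\le\zeta|W_i|$. Second, for every $C\subseteq W_i\setminus Y_i$ with $|C|\ge2n_i^{1-\eta}$, at least $\lfloor\delta n_i\rfloor$ vertices of $W_i$ have at least $n_i^{a-\eta}$ neighbours in $C$.*

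**Proof.** Call $A\subseteq W_i$ *$\delta$-poor* if $|A|\ge n_i^{1-\eta}$ and, for some $U$ with $|U|\le\delta n_i$, every vertex of $A$ has at most $n_i^a$ neighbours in $W_i\setminus U$. Let $Y_i(\delta)$ be the union of a maximal family of disjoint $\delta$-poor sets.

Suppose that for every integer $m\ge1$ we have $|Y_i(1/m)|>\zeta|W_i|$ for almost all $i$. Let $m(i)$ be the largest $m\le i$ satisfying this inequality. Then $\lim m(i)=\infty$, so $(Y_i(1/m(i)))$ is positive and $(\eta,a)$-bounded, a contradiction. Thus for some $\delta>0$ the sets $Y_i=Y_i(\delta)$ satisfy the first assertion.

Given $C$, let $U$ consist of the $\lfloor\delta n_i\rfloor$ vertices of $W_i$ with the most neighbours in $C$. There are this many vertices, since $C$ is not $\delta$-poor. As $C$ contains no $\delta$-poor set, at least $n_i^{1-\eta}$ of its vertices have more than $n_i^a$ neighbours in $W_i\setminus U$. So some vertex of $W_i\setminus U$ has at least $n_i^{a-\eta}$ neighbours in $C$, and hence so does every vertex of $U$. ∎

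### Conventions

For each integer $j>1/c$, choose a positive $(1/j,\,d+1/j)$-bounded sequence $(V_{j,i})_i$.

From now on every number, vertex, set, function or family is an array of such objects indexed by $(j,i)$, unless it is called *constant*. The graphs to be embedded are constant. A statement about finite objects *holds* if, for almost all $j$, it holds at $(j,i)$ for almost all $i$. These index sets form an ultrafilter, so we may make finite case distinctions as usual. Write
$$V=V_{j,i},\qquad G=G_i[V],\qquad n=n_i,\qquad \omega=j .$$
The notation $o(1)$ refers to the iterated limit $\lim_j\lim_i$.

For a number $x\ge0$, put $\dim x=\lim_j\lim_i\log_n\max(x,1)$. Call $x$

* *null* if $\lim_i x/n=0$ for almost all $j$, and *linear* otherwise;
* *large* if $\dim x=1$;
* *small* if it is null and $\dim x\le d$.

These words apply to sets through their cardinalities. The set $V$ is linear, and linear subsets of $V$ are large. The number $n/\log n$ is both null and large. We use the following facts freely.

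**(F1)** Being null and being small are each preserved by sums of constantly many terms and by multiplication by $\omega$.

**(F2)** If a large set is partitioned into $n^{o(1)}$ parts, some part is large.

**(F3)** If every member of a family of numbers is null, or every member is small, or every member is $o(1)$, then the same holds for the maximum. Indeed, a family is an array of finite families, so its maximum is one of its members.

**(F4)** If $g\ge0$ is a function on a subset of $V$ and $\sum_v g(v)\le ns$, with $s\ge1$ small, then $g$ is small outside a null set. To see this, discard the vertices with $g(v)>\lambda s$, where $\lambda=\min(\sqrt{n/s},\log n)$.

Words such as "null" describe whole arrays. We never use them to define a set, and whenever unboundedly many choices are made, they are made separately at each index.

Let $N[\cdot]$ denote closed neighbourhoods in $G$. Our choices give the following.

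**(G1)** $N[v]$ is null for every vertex $v$.

**(G2)** If $|P|\ge n^{1-c}$, then $V\setminus N[P]$ is null.

**(G3)** $V$ is partitioned into $n^{o(1)}$ *cells*. Each cell $A$ has a null set $U_A$ such that $N[v]\setminus U_A$ is small for all $v\in A$.

Call a pair $(C,W)$ of vertex sets *rich* if, for every large $C'\subseteq C$, there are a linear set $X\subseteq W$ and a number $s$ with $\dim s=d$ such that every vertex of $X$ has at least $s$ neighbours in $C'$. Richness survives shrinking $C$ and deleting a null set from $W$.

**Lemma 3.2.** *Every linear set $W$ has a linear subset $C$ such that $(C,W)$ is rich.*

**Proof.** For almost all $j$, the sequence $(W_{j,i})_i$ is positive. For every integer $r$ with $1/c<r\le j$, apply Lemma 3.1 to it with $\eta=1/r$, $a=d(1/r)-1/r$ and $\zeta=1/(2j)$. Deleting all the resulting sets $Y_i$ leaves a set $C$ with $|C|\ge|W|/2$.

Let $C'\subseteq C$ be large. Let $r(j)$ be the largest $r$ in the above range such that $|C'|\ge2n^{1-1/r}$ for almost all $i$. Then $\lim r(j)=\infty$. Lemma 3.1 gives a linear subset of $W$ whose vertices have at least $s=n^{d(1/r(j))-2/r(j)}$ neighbours in $C'$, and $\dim s=d$. ∎

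## 4. Clouds, bundles and ports

A *cloud* is a probability distribution supported on one cell. We identify each vertex with its point mass. For clouds $\pi,\pi'$, let $\tau(\pi,\pi')$ be the probability that independent samples from them are equal or adjacent. The clouds *touch* if $\tau(\pi,\pi')\ge1/\omega$. Let $N[\pi]$ be the set of vertices touching $\pi$, and extend this notation to sets of clouds by taking unions.

If $\pi$ is supported on the cell $A$, then by (G3),
$$\sum_{v\notin U_A}\tau(\pi,v)\ \text{ is small.}\tag{1}$$
In particular $N[\pi]\setminus U_A$ is small and $N[\pi]$ is null.

A *list* is a sequence of clouds of constant length. We write $+$ for concatenation, and extend $\tau$ to lists by summing over entries.

A *system* $(B,D)$ consists of a *base* $B\subseteq V$ and lists $D(y)$, for $y\in B$, all of the same length. Write $D(B)$ for the set of clouds in these lists. To *restrict* a system is to shrink its base. The system is

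* *thin* if $\dim D(B)\le1-d$;
* *tame* if, for each position, the entries in that position are all supported on the same cell;
* *split* if $B$ is linear and has a partition into $n^{o(1)}$ sets $B'$, each with $N[D(B')]\cap B$ null;
* a *bundle with pool $W$* if $B$ is large, $(B,W)$ is rich, and $W\cap N[D(B)]=\emptyset$;
* a *port* if it is tame and split, and $V\setminus N[D(B)]$ is linear.

In applications, the base of a bundle consists of candidates for the vertex being embedded, and $D(y)$ records what has been embedded before $y$. A port records a prepared structure that can be reached through any vertex of its base.

By (F2), a system with a large base has a tame restriction with a large base. Restricting a bundle to a large set gives a bundle. Restricting a split system or a port to a linear set gives a split system or a port, respectively. The concatenation of two split systems with the same base is split.

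**Lemma 4.1.** *Let $(B,D)$ be a system. Let $\Gamma(\pi)$, for $\pi\in D(B)$, be null sets with $\dim\sum_\pi|\Gamma(\pi)|\le1$. Then $B$ has a partition into $n^{o(1)}$ sets $B'$, each with $\bigcup_{\pi\in D(B')}\Gamma(\pi)$ null.*

*If the system is thin, the same conclusion holds for $\Gamma(\pi)=N[\pi]$. In particular, a thin system with a linear base is split.*

**Proof.** Group the clouds greedily, closing a group when its total of $|\Gamma(\pi)|$ reaches $n/\log n$. This gives $n^{o(1)}$ groups, each with a null total. Partition $B$ according to the groups containing the entries of $D(y)$.

For the second assertion, apply the first to the small sets $N[\pi]\setminus U_A$, where $A$ is the cell of $\pi$. Then refine the partition according to the cells of the entries. ∎

**Lemma 4.2.**

*(i) Every split system $(B,D)$ has a restriction that is a bundle with pool contained in $B$.*

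*(ii) If $(C,D)$ is a bundle with pool $W$ and $(C,E)$ is thin, then some restriction of $(C,D+E)$ is a bundle with pool contained in $W$.*

**Proof.** (i) By Lemma 3.2, take a linear $B_0\subseteq B$ with $(B_0,B)$ rich. Some part of the partition of $B$ meets $B_0$ in a large set $C$. Use the pool $B\setminus N[D(C)]$.

(ii) By Lemma 4.1, there is a large $C'\subseteq C$ with $N[E(C')]$ null. Delete this null set from $W$. ∎

There are two ways to move along an edge.

**Lemma 4.3.** *Let $(P,D)$ be a system with $|P|=\lceil n^{1-c}\rceil$, and let $W$ be a linear set disjoint from $N[D(P)]$. There are a linear $B\subseteq W$ and a map $f:B\to P$, with $f(y)$ adjacent to $y$, such that the lists $f(y)+D(f(y))$ form a split system on $B$. If the lists $p+D(p)$ are tame on $P$, this system is a port.*

**Proof.** By (G2), all but a null set of the vertices of $W\setminus P$ have a neighbour in $P$. Divide their degrees into $\omega$ ranges. We obtain a linear $W_0\subseteq W\setminus P$ and a number $a\ge1$ such that every vertex of $W_0$ has between $a$ and $an^{1/\omega}$ neighbours in $P$.

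Sample the vertices of $P$ independently with probability $\min(1,\log^2n/a)$. Chernoff's bound gives a set $Z\subseteq P$ in which every vertex of $W_0$ has between $1$ and $2n^{1/\omega}\log^2n$ neighbours. Replace $Z$ by a minimal subset for which $B=N[Z]\cap W_0$ has size at least $|W_0|/2$. By (G1), $W_0\setminus B$ is linear. Let $f(y)$ be any neighbour of $y$ in $Z$.

We have $\sum_{z\in Z}|N[z]\cap B|\le n^{1+o(1)}$, and $B$ misses $N[D(P)]$. So the new system is split, by Lemma 4.1. No vertex of $W_0\setminus B$ touches any of its clouds, which gives the last assertion. ∎

Suppose $(C,D)$ has a large base and $W$ is a linear set disjoint from $N[D(C)]$. To *step into $W$* is to choose $P\subseteq C$ of size $\lceil n^{1-c}\rceil$, apply Lemma 4.3, and then apply Lemma 4.2(i). The result is a bundle with base and pool inside $W$. Each of its base vertices $y$ is adjacent to $f(y)$ and touches no cloud of $D(f(y))$.

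**Lemma 4.4 (thin step).** *Let $(C,D)$ be a bundle with pool $W$, and let $U$ be null. There is a bundle with base and pool inside $W\setminus U$ in which each base vertex $x$ has list $f(x)+D(f(x))$ for some neighbour $f(x)\in C$, and $f$ takes at most $n^{1-d+o(1)}$ values. In particular this bundle is thin.*

**Proof.** Take $X\subseteq W$ and $s$ from the definition of richness, applied to $C$, and delete $U$ from $X$. Form $R\subseteq C$ by sampling independently with probability $\log^2n/s$. This is less than one because $d>0$. With probability $1-o(1)$,
$$|R|\le 2n\log^2n/s,\quad\text{and every }x\in X\text{ has at least }\log n\text{ neighbours in }R.\tag{2}$$
Choose each $f(x)$ in $R$. The resulting system on $X$ is thin, hence split. Apply Lemma 4.2(i). ∎

### Independence of ports

For a port $\Pi=(B_\Pi,D_\Pi)$, put
$$W_\Pi=V\setminus N[D_\Pi(B_\Pi)],\qquad w_\Pi(\pi)=\sum_{y\in B_\Pi}\tau(\pi,D_\Pi(y)).$$
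Let $\overline\Pi$ be the entrywise average of the lists $D_\Pi(y)$ over $y\in B_\Pi$. Its entries are clouds, by tameness, and $\tau(\pi,\overline\Pi)=w_\Pi(\pi)/|B_\Pi|$.

A cloud $\pi$ is *light for $\Pi$* if $w_\Pi(\pi)$ is small. In that case $\tau(\pi,\overline\Pi)=o(1)$, and the set
$$\Gamma_\Pi(\pi)=\{y\in B_\Pi:\ \pi\text{ touches a cloud of }D_\Pi(y)\}$$
is small. By (F3), an average of a family of light clouds on one cell is light.

Two ports are *independent* if every cloud of each is light for the other. Lightness and independence survive restriction of ports.

**Lemma 4.5.** *Let $\Pi,\Pi'$ be ports.*

*(i) All vertices outside some null set are light for $\Pi$.*

*(ii) If every cloud of $\Pi'$ is light for $\Pi$, then deleting a suitable null set from $B_\Pi$ makes the ports independent.*

**Proof.** (i) Let $U_0$ be the union of the sets $U_A$ over the constantly many cells used by the lists of $\Pi$. By (1), $\sum_{v\notin U_0}w_\Pi(v)$ is at most $n$ times a small number. Apply (F4).

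(ii) Apply (F4), using the identity
$$\sum_{y\in B_\Pi}\ \sum_{\pi\in D_\Pi(y)}w_{\Pi'}(\pi)=\sum_{y'\in B_{\Pi'}}\ \sum_{\pi'\in D_{\Pi'}(y')}w_\Pi(\pi').\qquad∎$$

## 5. Attaching trees

To add a *tail* at a vertex $v$ is to add a path $v\,x_0x_1x_2y$ with four new vertices and label $y$ with a port. An *extension* of a graph $J$ is obtained by repeatedly adding tails, at old or new vertices, so that the ports at distinct labelled vertices are independent. A *tail-tree* is an extension of a single vertex, its *root*. Thus an extension of $J$ consists of $J$ with a tail-tree at each vertex.

Let $F$ be a graph with some vertices labelled by ports. Let $\phi$ be an isomorphism from $F$ to an induced subgraph of $G$ such that $\phi(v)\in B_\Pi$ whenever $v$ has label $\Pi$. The *clouds of $\phi$ at $v$* are $\phi(v)$ and, if $v$ has label $\Pi$, the entries of $D_\Pi(\phi(v))$. Write $[\phi]$ for the list of all clouds of $\phi$.

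We call $\phi$ a *realization* of $F$ if $\tau(\pi,\pi')=o(1)$ for all pairs of clouds at different vertices, other than the pairs $\phi(u),\phi(v)$ with $uv\in E(F)$. It is *strict* if none of these pairs touch; this can be checked at each index. It is *outside $U$* if $\phi(V(F))\cap U=\emptyset$.

**Lemma 5.1.** *Let $T$ be a tail-tree, $U$ a null set, and $(C,D)$ a bundle with pool $W$. Suppose that all vertices of $C$ and all clouds of $D(C)$ are light for all ports of $T$.*

*Then there is a large $C'\subseteq C$ and, for each $v\in C'$, a strict realization of $T$ mapping the root to $v$ and all other vertices outside $U$, with the following properties. Let $E(v)$ be the list of its clouds other than $v$. Then*

* *no cloud of $E(v)$ touches a cloud of $D(v)$;*
* *$(C',E)$ is thin;*
* *$(C',D+E)$ is a bundle with pool contained in $W$.*

We call the passage to $(C',D+E)$ *decorating with $T$*. It preserves thinness.

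**Proof.** By Lemma 4.5(i), enlarge $U$ so that every vertex outside $U$ is light for all ports of $T$. We use induction on $|T|$; the case $|T|=1$ is trivial. In every inductive application below, each base vertex or cloud comes from $C$ or $D(C)$, or is a vertex outside $U$, or belongs to a port of $T$ not in the tree being attached. So the lightness hypothesis will hold.

If the root has at least two tails, write $T$ as the union of two smaller tail-trees sharing only the root, and decorate with them in turn.

So assume the root has exactly one tail, with new vertices $x_0,x_1,x_2,y$ and label $\Pi$. Let $T_0,T_1,T_2,T_3$ be the tail-trees attached at these four vertices, and let $T^-$ be $T$ without its root. Say that a strict realization $\psi$ of $T^-$ outside $U$ *serves* $v\in C$ if mapping the root to $v$ extends $\psi$ to a strict realization of $T$, and no cloud of $\psi$ touches a cloud of $D(v)$.

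**Claim.** *For every large $C_0\subseteq C$ and constant $\gamma>0$, some $\psi$ serves at least $n^{d-\gamma}$ vertices of $C_0$.*

Fix a constant integer $t>2|T|/\gamma$. Choose $X\subseteq W\setminus U$, $s$ and a random $R\subseteq C_0$ as in the proof of Lemma 4.4, with $C_0$ in place of $C$. If $\psi$ serves fewer than $n^{d-\gamma}$ vertices of $C_0$, then it serves $t$ vertices of $R$ with probability at most
$$\left(n^{d-\gamma}\log^2n/s\right)^t\le n^{-\gamma t/2}.$$
There are at most $n^{|T|}$ choices of $\psi$. So we can fix $R$ such that (2) holds and every $\psi$ serving $t$ vertices of $R$ satisfies the claim. We construct such a $\psi$ in four steps, performing all decorations outside $U$.

1. *The vertex $x_0$.* For each $x\in X$, choose distinct neighbours $v_1,\dots,v_t\in R$, and give $x$ the list $v_1+D(v_1)+\dots+v_t+D(v_t)$. As $x\in W$, it touches no cloud of $D(v_1),\dots,D(v_t)$. This system is thin and hence split. Restrict it to a bundle and decorate with $T_0$.

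2. *The vertex $x_1$.* The current system is thin. By Lemma 4.1, restrict it to a large base so that the set of vertices touching its clouds is null. Step into $W_\Pi$ with this null set and $U$ removed. Decorate with $T_1$. The pool now lies in $W_\Pi$.

3. *The vertex $x_2$.* Take a thin step avoiding $U$, and decorate with $T_2$. This gives a thin system $(C_2,D_2)$ with $C_2\subseteq W_\Pi$ large. All its clouds are light for $\Pi$. By two applications of Lemma 4.1, shrink $C_2$ to a large set for which
$$U'=N[D_2(C_2)]\ \cup\bigcup_{\pi\in D_2(C_2)}\Gamma_\Pi(\pi)$$
is null.

4. *The vertex $y$.* Apply Lemma 4.3 to a subset of $C_2$ and the linear set $B_\Pi\setminus(U\cup U')$. Let $z$ lie in the resulting base. No cloud of $D_\Pi(z)$ touches $f(z)$, since $f(z)\in W_\Pi$. None touches a cloud of $D_2(f(z))$, since $z\notin U'$. The lists $f(z)+D_2(f(z))+D_\Pi(z)$ form a concatenation of two split systems, so they form a split system. Restrict it to a bundle and decorate with $T_3$.

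Take any vertex of the final base. Together with its list, it gives a strict realization of $T^-$ outside $U$ that serves the vertices $v_1,\dots,v_t$ recorded in that list. This proves the claim.

Now greedily choose realizations $\psi$, each serving as many previously unserved vertices of $C$ as possible. Stop when more than half of $C$ is served, or when no progress is possible. Apply the claim to the last unserved set of size at least $|C|/2$. It shows that the process does not stall, and that each chosen realization serves at least $n^{d-o(1)}$ new vertices. So at most $n^{1-d+o(1)}$ realizations are chosen.

For each served $v$, let $E(v)=[\psi]$ for a chosen $\psi$ serving $v$. These lists form a thin system, and Lemma 4.2(ii) completes the proof. ∎

## 6. Long paths

The next lemma is the only place where $k>1/c$ is used.

**Lemma 6.1.** *Let $L$ be an extension of a path $q_1\dots q_b$ with $b\ge k-1$. Let $U$ be a null set outside which every vertex is light for all ports of $L$. Let $(C,D)$ be a bundle such that $C$ lies in one cell and misses $U$, the function $D$ takes at most $n^{1-d+o(1)}$ values, and all clouds of $D(C)$ are light for all ports of $L$. For each value $S$ of $D$, let $C_S=D^{-1}(S)$ and let $\sigma_S$ be the uniform distribution on $C_S$.*

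*Then there is a set $\mathcal S$ of values with $\sum_{S\in\mathcal S}|C_S|\ge|C|/2$, and a family of ports $\Pi_S$ $(S\in\mathcal S)$, with the following property. For every $y$ in the base of $\Pi_S$, the list of $y$ is $[\phi]$ for a strict realization $\phi$ of $L$ outside $U$ such that*

*(a) $\phi(q_1)\in C_S$, and no other cloud of $\phi$ touches a cloud of $S+\sigma_S$;*

*(b) $y$ is adjacent to $\phi(q_b)$ and touches no other cloud of $\phi$.*

**Proof.** An *$S$-leg* consists of a set $P$ of size $\lceil n^{1-c}\rceil$ and, for each $p\in P$, a strict realization $\phi_p$ of $L$ outside $U$ that satisfies (a) and has $\phi_p(q_b)=p$, such that the lists $[\phi_p]$ are tame. Writing $[\phi_p]=p+E(p)$, call $V\setminus N[E(P)]$ its *free set*. These notions make sense at each index. Let $z(S)$ be the maximum size of the free set of an $S$-leg, or zero if there is no $S$-leg.

Order the values $S$ by increasing $z(S)$. Let $\mathcal S^-$ be the shortest initial segment whose classes $C_S$ cover at least half of $C$. Let $\mathcal S$ consist of its last member and all later values; these classes also cover at least half of $C$.

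It suffices to show that $z(S)$ is linear for some $S\in\mathcal S^-$, since then it is linear for all $S\in\mathcal S$. We then obtain $\Pi_S$ by applying Lemma 4.3 to an optimal $S$-leg and its free set. The construction in that lemma is carried out separately at each index, so it can be applied to all $S\in\mathcal S$ simultaneously.

Restrict the bundle to $\bigcup_{S\in\mathcal S^-}C_S$. Using Lemma 4.2(ii), append $\sigma_S$ to each list $S$. Call $S$ the *origin* of the vertices of $C_S$. For $m=1,\dots,b$, do the following.

* Decorate, outside $U$, with the tail-tree at $q_m$.
* Restrict to a large base on which the lists, with the base vertex prepended, are tame.
* Choose a subset $P$ of the base of size $\lceil n^{1-c}\rceil$ having as few origins as possible.
* If $m<b$, use this $P$ to step into the pool with $U$ removed. Each new base vertex $y$ inherits the origin of $f(y)$.

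If a large base has $\nu$ origins, then by taking the most popular origins we see that $P$ has at most $\lceil\nu n^{-c+o(1)}\rceil$. Initially $\dim\nu\le1-d\le1-c$. Hence, just before the last choice of $P$,
$$\dim\nu\le\max(0,1-bc)<c .$$
So the last $P$ has a single origin $S\in\mathcal S^-$. It gives an $S$-leg whose free set contains the current pool, which is linear. ∎

The next lemma prepares a path with both ends undecided. Choosing its first end in one port produces a second port for the other end.

Let $M$ be an extension of a path $q_{-1}q_0q_1\dots q_b$ with $b\ge k-1$. Deleting the edge $q_0q_1$ leaves two components, $M'\ni q_0$ and $M''\ni q_1$. Let $M^+$ be obtained from $M$ by prolonging the path by one unlabelled vertex at each end.

**Lemma 6.2.** *For every null set $U$ there is a port $\Pi^*$ with the following property. The list of each $z$ in its base has the form $[\psi]+\Lambda$, where $\psi$ is a realization of $M'$ outside $U$, and there is a port $\Pi_z$ such that:*

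**(S1)** *The list of each $y$ in the base of $\Pi_z$ is $[\phi]$ for a realization $\phi$ of $M''$ outside $U$. Together, $z,\psi,\phi,y$ form a realization of $M^+$, with $z$ adjacent to $\psi(q_{-1})$ and $y$ adjacent to $\phi(q_b)$.*

**(S2)** *$\tau(\pi,\overline{\Pi_z})\le4\,\tau(\pi,\Lambda)$ for every cloud $\pi$.*

**(S3)** *Every cloud of $\Pi^*$ or $\Pi_z$ is an average of vertices outside $U$, or an average of clouds of one port of $M$.*

**Proof.** Enlarge $U$ so that all vertices outside it are light for all ports of $M$. All steps and decorations will avoid $U$. Let $T_{-1},T_0$ be the tail-trees at $q_{-1},q_0$.

The empty lists on $V\setminus U$ form a split system. Restrict it to a bundle, decorate with $T_0$, take a thin step, and restrict the base to a large subset of one cell. Call the result $(C,D)$, with pool $W$. Each value $S$ of $D$ is the list of a strict realization of $T_0$, with root $a_S$, say. Each vertex of $C_S$ is adjacent to $a_S$ and touches no other cloud of $S$. Apply Lemma 6.1 with $L=M''$.

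Fix $S\in\mathcal S$. Let $y$ be uniformly random in the base of $\Pi_S$, and let $u(y)$ be the image of $q_1$ in its list. Put $\Lambda_S=\overline{\Pi_S}$, and let $\Lambda_S'$ be this list without the entry for $q_1$. Let $m$ be the length of $\Lambda_S$. By Lemma 6.1(a), $\tau(\sigma_S,\Lambda_S')\le m/\omega$. So at least half of the vertices $x\in C_S$ satisfy
$$\tau(x,\Lambda_S')\le2m/\omega.\tag{3}$$
From these, discard the at most three vertices $x$ with $\Pr[u(y)=x]\ge1/3$. Each remaining $x$ has one of two types.

* Type I: with probability at least $1/3$, $u(y)$ is adjacent to $x$.
* Type II: with probability at least $1/3$, $u(y)$ is distinct from and nonadjacent to $x$.

Since $\dim\mathcal S\le1-d<1$, the remaining vertices, over all $S\in\mathcal S$, form a large set. Choose a large subset $C'$ of one type. Give each $x\in C'\cap C_S$ the list $\Lambda_S$ in type I, and the list $S+\Lambda_S$ in type II. This system is thin, and $(C',W)$ is rich. So by Lemma 4.2(ii), starting from empty lists, it restricts to a bundle.

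In type II, $a_S$ represents $q_0$ and $x$ represents $q_{-1}$. In type I, we abandon $S$ and let $x$ represent $q_0$: decorate with $T_0$ and step into the pool, so that the new base vertices represent $q_{-1}$. In both cases, now decorate with $T_{-1}$. These decorations are permitted because the ports of $M$ are independent and averages of light clouds are light. Finally, restrict to a large base on which the lists, with the base vertex prepended, are tame. Apply Lemma 4.3 to a subset of the base and the pool. This gives the port $\Pi^*$.

Let $z$ be in its base. It descends from some $x\in C'\cap C_S$, and its list is $[\psi]+\Lambda_S$ for a realization $\psi$ of $M'$. Let $K_z$ be the list consisting of $z$ and the clouds of $\psi$ chosen after $x$. None of these touches a cloud of $\Lambda_S$. With (3), this gives
$$\tau(x,\Lambda_S')+\tau(K_z,\Lambda_S)=O(1/\omega).$$
By Markov's inequality, for all but an $o(1)$ fraction of the vertices $y$, the corresponding sum with the list of $y$ in place of $\Lambda_S$ is at most $\omega^{-1/2}$.

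Restrict $\Pi_S$ to those $y$ for which this bound holds, $u(y)$ has the relation to $x$ specified by the type, and $y$ touches no cloud of $z+[\psi]$. The last condition removes only a null set, so at least a quarter of the base remains. Call the result $\Pi_z$. Then (S2) holds with $\Lambda=\Lambda_S$. Property (S1) follows from these three conditions and Lemma 6.1(a),(b), and (S3) holds by construction. ∎

## 7. Linkings

Call a graph $J$ *good* if every extension of $J$ has a realization outside any given null set.

The graph $K_1$ is good: apply Lemma 5.1 to a bundle with empty lists whose base consists of light vertices outside the given null set. Induced subgraphs of good graphs are good, since the same tails can be added to the larger graph.

**Lemma 7.1.** *A $(k+10)$-linking of good graphs is good.*

**Proof.** Let $J$ be a linking of good graphs $J_1,\dots,J_m$ by paths $Q_{gh}$, for certain pairs $g<h$. Let $F$ be an extension of $J$, and let $U$ be null.

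Let $s_{gh}$ and $t_{gh}$ be the vertices of $Q_{gh}$ four edges from its ends in $J_g$ and $J_h$, respectively. Delete the first and last edges of the subpath between them. Doing this for all the paths divides $F$ into pieces $F_g\supseteq J_g$ and $M_{gh}$. Each $M_{gh}$ is an extension of a path with at least $k+1$ vertices. We use the notation of Lemma 6.2 for it, with $q_{-1}$ next to $s_{gh}$. Thus $M_{gh}^+$ consists of $M_{gh}$, $s_{gh}$ and $t_{gh}$.

We proceed in stages $r=1,\dots,m$. After stage $r$ we will have a realization, outside the original set $U$, of the subgraph of $F$ induced on the pieces
$$F_g\ \ (g\le r),\qquad M'_{gh}\ \ (g\le r),\qquad M''_{gh}\ \ (h\le r).$$
Let $K$ be its list of clouds. We will also have a *pending* port $\Pi_{gh}$ for each path $Q_{gh}$ with $g\le r<h$. Pending ports with the same $g$ are *siblings*. The *live* ports are the pending ports and the labels of the pieces $F_g$ and $M_{gh}$ with $g>r$. We maintain three conditions.

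**(I1)** Any two live ports are independent, unless they are siblings. Siblings $\Pi,\Pi'$ satisfy $\tau(\overline\Pi,\overline{\Pi'})=o(1)$.

**(I2)** We have $\tau(\pi,\pi')=o(1)$ whenever $\pi$ is in a list of a live port and $\pi'$ is in $K$. The only exception is the pair representing the edge $q_0q_1$ of $M_{gh}$, when the port is $\Pi_{gh}$.

**(I3)** Each $\Pi_{gh}$ satisfies (S1), where $z$ and $\psi$ are the chosen image of $s_{gh}$ and the chosen realization of $M'_{gh}$.

These hold initially, with $K$ empty. To *trim* a port is to delete an $o(1)$ fraction of its base. Trimming preserves all three conditions. Stage $r$ has three parts.

*Preparing the outgoing paths.* Enlarge $U$ so that it contains $N[K]$ and all vertices outside it are light for all live ports. For each path $Q_{rh}$ in turn, apply Lemma 6.2 to $M_{rh}$, obtaining a port $\Pi_h^*$. Among the live ports, replace the ports of $M_{rh}$ by $\Pi_h^*$. By (S3), the clouds of $\Pi_h^*$ satisfy (I2) and are light for every other live port. Trim the other ports by Lemma 4.5(ii) to restore (I1). Enlarge $U$ so that vertices outside it are light for $\Pi_h^*$, and go on to the next path.

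*Realizing $F_r$.* By (I1) and Markov's inequality, trim each incoming port $\Pi_{gr}$ so that each of its lists $D(y)$ satisfies
$$\tau\big(D(y),\overline{\Pi_{gh}}\big)=o(1)\quad\text{for all siblings }\Pi_{gh}\text{ with }h>r.\tag{4}$$
Label each $s_{rh}$ with $\Pi_h^*$ and each $t_{gr}$ with $\Pi_{gr}$. No two ports now labelling $F_r$ are siblings, because at most one path joins $J_g$ to $J_r$. So $F_r$ is an extension of $J_r$, and it has a realization outside $U$.

Let $z_h$ be the image of $s_{rh}$, with list $[\psi_h]+\Lambda_h$. Extend our partial realization of $F$ by the images of $F_r$, the realizations $\psi_h$ of $M'_{rh}$, and the realizations of $M''_{gr}$ listed at the images of the vertices $t_{gr}$. The lists $\Lambda_h$ are not included.

The result is a realization. Pairs of clouds belonging to a single $M_{gh}^+$ behave correctly by (I3) and (S1). Any other relevant pair of new clouds lies at different vertices of $F_r$, and so is covered by the realization of $F_r$. Any other pair of one new and one old cloud is covered by (I2) and the inclusion $N[K]\subseteq U$.

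*Restoring the conditions.* The ports used in $F_r$ cease to be live. Put $\Pi_{rh}=\Pi_{z_h}$, so that (I3) holds. By (S3), the clouds of $\Pi_{rh}$ are light for all older live ports. Trim those ports by Lemma 4.5(ii) to obtain independence. For the new siblings, two applications of (S2) give
$$\tau\big(\overline{\Pi_{rh}},\overline{\Pi_{rh'}}\big)\le16\,\tau(\Lambda_h,\Lambda_{h'})=o(1).$$
So (I1) holds.

For (I2), the old clouds of $K$ cause no difficulty for the new ports, by (S3). Let $\pi$ be a new cloud of $K$ and $\Pi$ a live port. If $\Pi=\Pi_{rh}$ and $\pi$ belongs to $z_h+[\psi_h]$, then (S1) gives what is required. In every other case $\tau(\pi,\overline\Pi)=o(1)$:

* if $\Pi=\Pi_{rh}$, this follows from (S2), since $\tau(\pi,\Lambda_h)=o(1)$;
* if $\pi$ came from a list of a sibling of $\Pi$, it follows from (4);
* otherwise $\pi$ is light for $\Pi$.

There are only constantly many pairs $\pi,\Pi$. By Markov's inequality, one more trimming restores (I2).

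After stage $m$ we have a realization of $F$ outside the original set $U$. ∎

**Proof of Theorem 2.1.** By Lemma 7.1 and the remarks before it, every graph in $\mathcal H_{k+10}$ is good. In particular $H$, viewed as an extension with no tails, has a realization. So some $G_i$ contains an induced copy of $H$, contrary to its choice. This proves Theorem 2.1, and with it Theorem 1.1. ∎

## References

1. M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Pure pairs. I. Trees and linear anticomplete pairs, *Adv. Math.* 375 (2020), 107396.
2. M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Pure pairs. II. All subdivisions of a graph, *Combinatorica* 41 (2021), 379–405.
3. J. Fox and B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011), 68–99.
4. E. Hrushovski, On pseudo-finite dimensions, *Notre Dame J. Formal Logic* 54 (2013), 463–495.
5. V. Rödl, On universality of graphs with uniformly distributed edges, *Discrete Math.* 59 (1986), 125–134.
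6. A. Scott, P. Seymour and S. Spirkl, Pure pairs. V. Excluding some long subdivision, arXiv:2105.03956.
7. A. Scott, P. Seymour and S. Spirkl, Pure pairs. VIII. Excluding a sparse graph, *Combinatorica* 44 (2024), 1267–1295; arXiv:2201.04062.
8. I. Tomon, Independent sets in degree-bounded graphs, arXiv:2611.41156.
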